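\documentclass[english,notitlepage]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bal}[1]{[\![#1]\!]}
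\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Symmetry reduction and generic multiplicities]{Symmetry reduction and generic multiplicities. Irreducibility of Laplace eigenspaces for compact group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group $G$ act smoothly on a closed connected manifold of dimension at least two. Guillemin and Yau asked whether the real eigenspaces of the Laplacian of a generic $G$-invariant metric are irreducible. We prove that they are if the principal isotropy group is trivial and either $G$ is connected or the cohomogeneity is at least two. This includes left-invariant metrics on every compact connected Lie group. For an arbitrary action of cohomogeneity at least two, we find an explicit algebra that commutes with all invariant Laplacians and acts irreducibly on the generic eigenspaces. Irreducibility under $G$ then holds either for generic invariant metrics or for none, according to an algebraic condition on a principal orbit. As an application, equivariant quantum ergodicity becomes a statement about entire eigenspaces.
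\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $M$ be a closed connected manifold of dimension $n\geq2$. By a theorem of Uhlenbeck \cite{uhlenbeck}, the Laplacian of a generic metric on $M$ has simple spectrum. A symmetry changes this picture. If a compact Lie group $G$ acts isometrically, each eigenspace is a representation of $G$, and some multiplicities are forced. A principle of quantum mechanics going back to Wigner says that all other multiplicities are accidental: for a typical invariant Hamiltonian, each energy level should carry one irreducible representation.

This principle underlies the study of eigenfunctions by symmetry reduction. In their work on equivariant quantum ergodicity, K\"uster and Ramacher \cite{KR} split each eigenspace into irreducible summands, attach a measure on $M/G$ to each summand, and determine the limit of these measures. Their results thus concern eigenfunctions adapted to a chosen splitting. If Wigner's principle holds, there is nothing to choose, and the representation and the measure are determined by the eigenvalue. Whether it holds for Laplacians is a question of Guillemin and Yau, see \cite{zelditch,yau,MS}. It was recently settled for finite groups \cite{MS}. For groups of positive dimension it has been known only in special cases, even when $M$ is the group itself.

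\subsection{Problem and setup}

Let $G$ be a compact Lie group acting smoothly on $M$. The action may have singular orbits. Let $H$ be a principal isotropy group, $M_\reg$ the union of the principal orbits, and $d=\dim M_\reg/G$ the cohomogeneity. We give the space of smooth $G$-invariant metrics the $C^\infty$-topology. It is a Baire space, and a property is called \emph{generic} if it holds on a countable intersection of open dense sets. Unless stated otherwise, functions, eigenspaces and representations are real. The problem is the following.

\medskip
\noindent
\emph{For which actions are all eigenspaces of the Laplacian $\Delta_g$ of a generic invariant metric $g$ irreducible under $G$?}
\medskip

The answer involves an algebra $\A$ of $G$-invariant operators on the orbit $G/H$. It is generated by the invariant differential operators of order at most two and by an open subgroup $\Gamma$ of $N_G(H)/H$, the monodromy group of the action, defined in Section \ref{sec:action}. We call a finite sum $F$ of isotypic components of $L^2(G/H)$ a \emph{block}. It has finite dimension. We write $L^2_F(M)$ for the sum of the corresponding isotypic components of $L^2(M)$, $\A_F$ for the restriction of $\A$ to $F$, and $\Cc_F$ for the commutant of $\A_F$ in $\End(F)$. The algebra $\Cc_F$ contains the action of $G$, and may be larger than its span.

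\subsection{Results}

The first result answers the question for actions that are free on some orbit.

\begin{result}[\bf Generic irreducibility, Theorem \ref{thm:main}]\label{res:1}
Suppose that $H$ is trivial, and that $G$ is connected or $d\geq2$. Then, for a generic invariant metric, every eigenspace of the Laplacian is an irreducible representation of $G$.
\end{result}

This covers all principal bundles with compact connected structure group, and all effective actions of tori and of finite groups. The hypotheses cannot simply be dropped. Example \ref{ex:ico} has nontrivial $H$, Example \ref{ex:one} is a free action of a disconnected group with $d=1$, and in both cases every invariant metric has a reducible eigenspace.

The case $d=0$ of Result \ref{res:1} is of a different nature, since the metrics form a finite-dimensional family.

\begin{result}[\bf Left-invariant metrics, Theorem \ref{thm:left}]\label{res:2}
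Let $G$ be any compact connected Lie group. Outside a countable union of proper real algebraic subsets, every left-invariant metric on $G$ has only irreducible eigenspaces.
\end{result}

For arbitrary isotropy groups, we determine the generic eigenspaces whenever $d\geq 2$. Wigner's principle remains true, provided $G$ is replaced by the algebras $\Cc_F$.

\begin{result}[\bf Hidden symmetries, Lemma \ref{lem:hidden}, Theorems \ref{thm:hidden} and \ref{thm:criterion}]\label{res:3}
Let $d\geq2$, with $G$ and $H$ arbitrary. For each block $F$, the algebra $\Cc_F$ acts on $L^2_F(M)$ and commutes with the Laplacian of every invariant metric. For a generic invariant metric, every eigenspace contained in $L^2_F(M)$ is irreducible under $\Cc_F$. Moreover, consider the condition
\begin{itemize}
\item[(I)] for every block $F$, the algebra $\A_F$ contains a symmetric operator whose eigenspaces are irreducible under $G$.
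\end{itemize}
If \textup{(I)} holds, a generic invariant metric has only $G$-irreducible eigenspaces. If it fails, no invariant metric has this property.
\end{result}

Thus the question is decided by a principal orbit and the monodromy group. In Section \ref{sec:app} we give examples, and combine Result \ref{res:1} with \cite{KR} to obtain equidistribution for all eigenfunctions belonging to a density-one sequence of eigenvalues of a given symmetry type.

\subsection{Previously known results}

Zelditch \cite{zelditch} proved generic irreducibility for free actions of finite groups, under the assumption that $\dim M$ is large compared with the degrees of the irreducible representations, and raised the question for principal bundles. Morozov and Shelukhin \cite{MS} have now resolved the case of finite groups, using equivariant transversality methods of Wendl and Doan--Walpuski. They also treat invariant potentials and conformal Laplacians, which we do not consider. Result \ref{res:1} gives a different proof of their theorem on metrics.

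For groups of positive dimension, Marrocos and Gomes \cite{MG} treated certain warped products, Jung and Zelditch \cite{JZ} treated Kaluza--Klein metrics on circle bundles over surfaces, and Cianci, Judge, Lin and Sutton \cite{CJLS} treated free torus actions. Schueth \cite{schueth} gave an algebraic criterion for left-invariant metrics and verified it for products of copies of $\mathrm{SU}(2)$ and a torus. We use her criterion in Section \ref{sec:left}. Petrecca and R\"oser \cite{PR} studied homogeneous spaces, and showed that irreducibility fails for irreducible compact symmetric spaces of higher rank. To our knowledge, Results \ref{res:1} and \ref{res:2} were open for general non-abelian groups, and no criterion such as Result \ref{res:3} was known.

\subsection{Comments and outlook}

As in earlier work, we start from an eigenspace that does not split under any invariant perturbation. The first variation of the eigenvalue then gives finitely many pointwise quadratic identities for the eigenfunctions. These do not suffice for representations of large dimension. For $d\geq1$ we use that the identities hold for \emph{all} nearby metrics, and differentiate them along rapidly oscillating perturbations. Each differentiation gives new identities. For $d\geq2$ an induction shows that the infinite jets of any two normalized eigenfunctions differ by a symmetry, and unique continuation finishes the proof.

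For $d=0$ there are no oscillating perturbations. We show instead that, apart from the case of $\su$, each irreducible factor of the characteristic polynomial of the Laplacian in a representation involves the highest weight. The argument adapts the trace computation behind Freudenthal's multiplicity formula.

Some questions remain open. For $d\leq1$ we treat only connected groups with trivial principal isotropy. Our arguments give no lower bounds for the gaps between distinct eigenvalues, and they do not address the symmetry-reduced version of quantum unique ergodicity proposed in \cite{KR}.

\section{Background}

\subsection{The structure of the action}\label{sec:action}

We use the slice and principal orbit theorems \cite{bredon}. Let $M^\circ$ be the union of the orbit type strata of codimension at most one. It is open and connected, and its complement is a finite union of submanifolds of codimension at least two. For $y\in M^\circ$, the slice representation is trivial or acts through a single reflection. Its kernel $H_y$ is conjugate to $H$. The set $N=\{y\in M^\circ:H_y=H\}$ is a submanifold on which $W=N_G(H)/H$ acts, and $[aH,y]\mapsto a\cdot y$ identifies $G/H\times_WN$ with $M^\circ$. Both facts are checked in a tube around an orbit.

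Fix a component $N_0$ of $N$, and let $\Gamma\subset W$ be its stabilizer. It contains the identity component $W_0$. Since $N/W=M^\circ/G$ is connected,
\[
M^\circ=G/H\times_\Gamma N_0 .
\]
Another choice of $N_0$ gives a conjugate group. If $H$ is trivial, then $N_0=M^\circ$ and $\Gamma=G$.

The group $W$ acts on functions on $G/H$ by right translation. To a function $u$ on $M^\circ$ we associate the map $\tilde u$ on $N_0$ given by $\tilde u(y)(aH)=u(a\cdot y)$. This identifies $L^2_F(M)$ with a space of $\Gamma$-equivariant maps $N_0\to F$.

\subsection{The Laplacian in a local trivialization}

Let $dz$ be the invariant probability measure on $G/H$, and $\fa$ the space of invariant vector fields on $G/H$. It is the Lie algebra of $W$ and consists of antisymmetric operators. An invariant symmetric contravariant $2$-tensor $q$ on $G/H$ defines a symmetric operator $Q$ by $\int fQf\,dz=\int q(df,df)\,dz$. Let $\fq$ be the space of these operators. Then
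\begin{equation}\label{eq:brackets}
[\fa,\fa]\subset\fa,\qquad[\fa,\fq]\subset\fq,\qquad XX'+X'X\in\fq\quad(X,X'\in\fa).
\end{equation}
Let $\B$ be the unital algebra generated by $\fa$ and $\fq$. It is normalized by $W$, and $\A$ is generated by $\B$ and $\Gamma$. Both algebras are closed under transposition.

We give the elements of $\fa$ weight $1$ and those of $\fq$ weight $2$, and denote by $\B_j$ the span of the words of weight at most $j$. Thus $\B_0=\R\,\Id$ and $\B_1=\B_0+\fa$, and we put $\B_j=0$ for $j<0$. For $j\geq2$,
\begin{equation}\label{eq:words}
\B_j=\B_{j-2}\,\fq+\B_{j-1}.
\end{equation}
Indeed, if a word has a letter from $\fq$, the last such letter can be moved to the right end by \eqref{eq:brackets}, up to words of smaller weight. Otherwise, one symmetrizes the last two letters.

Now let $d\geq1$, and let $\Omega\subset M_\reg/G$ be a coordinate ball with a smooth section $s:\Omega\to N_0$. Its preimage in $M$ is identified with $\Omega\times G/H$. There, the dual of an invariant metric has the form
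\[
b^{jk}(x)\big(\partial_j+A_j(x)\big)\big(\partial_k+A_k(x)\big)+q(x),
\]
where $A_j(x)\in\fa$ is arbitrary, $b$ and $q$ are positive definite, and repeated indices are summed. The Riemannian density is $\rho(x)\,dx\,dz$.

To have a Hilbert space independent of the metric, we let $P=P_g$ be the operator $-\Delta_g$ acting on half-densities. Over $\Omega$, a function $u\in L^2_F(M)$ is then represented by the $F$-valued function $\rho^{1/2}\,\tilde u\circ s$, again denoted by $u$. Integration by parts in the Dirichlet form gives
\begin{equation}\label{eq:P}
P=-(\partial_j+A_j)\,b^{jk}\,(\partial_k+A_k)+Q(x)+w(x),
\end{equation}
with $Q(x)\in\fq$ and the scalar function $w=\rho^{-1/2}\partial_j(b^{jk}\partial_k\rho^{1/2})$.

An operator $\sum B_\alpha(x)\partial^\alpha$ on $C^\infty(\Omega,F)$ is said to have \emph{weight at most $m$} if $B_\alpha(x)\in\B_{m-|\alpha|}$ for all $\alpha$ and $x$. We also allow complex linear combinations. Weights add under composition, and $P$ has weight at most $2$. The \emph{order} of an operator always refers to derivatives in $x$.

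\subsection{Hidden symmetries}

An element $T\in\Cc_F$ commutes with $\Gamma$, and so acts on $L^2_F(M)$ by $\tilde u\mapsto T\tilde u$.

\begin{lem}\label{lem:hidden}
Let $d\geq1$. The action of $\Cc_F$ commutes with the Laplacian of every invariant metric.
\end{lem}

\begin{proof}
The algebra $\Cc_F$ is closed under transposition. It is therefore a sum of matrix algebras over $\R$, $\C$ and $\mathbb H$, and is spanned by its orthogonal elements. Let $T$ be such an element. It acts orthogonally on $L^2_F(M)$ and preserves $C_c^\infty(M^\circ)\cap L^2_F(M)$. On this space it commutes with $\Delta_g$, by \eqref{eq:P} and the density of $M_\reg$, and so preserves the Dirichlet form. The closed set $M\setminus M^\circ$ has capacity zero, since it is a finite union of submanifolds of codimension at least two. Hence $C_c^\infty(M^\circ)$ is dense in $H^1(M)$. It follows that $T$ preserves the closed Dirichlet form and commutes with the associated self-adjoint operator.
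\end{proof}

\subsection{Stable eigenvalues}

Let $0=\mu_0(g)<\mu_1(g)\leq\dots$ be the eigenvalues of $P_g$. We call $\mu_k$ \emph{stable} at $g$ if the set $I_k(g)=\{j:\mu_j(g)=\mu_k(g)\}$ is constant on a neighbourhood of $g$ in the space of invariant metrics.

\begin{lem}\label{lem:stable}
For a generic invariant metric, all eigenvalues are stable.
\end{lem}

\begin{proof}
Stability of $\mu_k$ is an open condition. The eigenvalues are continuous, so $I_k(g')\subset I_k(g)$ for $g'$ near $g$. Hence $\mu_k$ is stable at any metric that minimizes $\#I_k$ on a nonempty open set, and the condition is dense.
\end{proof}

The eigenspace of $\mu_0$ has dimension one, so it remains to study stable positive eigenvalues.

\section{Variation of stable eigenspaces}\label{sec:var}

Let $d\geq1$. In this section and the next, $U$ is a connected open set of invariant metrics on which $I_k$ is constant, for some $k\geq1$. For $g\in U$ let $\mu=\mu_k(g)>0$, let $E=E(g)$ be the eigenspace, $\Pi$ the orthogonal projection onto $E$, and $R=(P-\mu)^{-1}(1-\Pi)$ the reduced resolvent. Along a smooth path in $U$, the eigenvalue and the projection are smooth, and standard perturbation theory \cite{kato} gives
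\begin{equation}\label{eq:pert}
\Pi\dot P\Pi=\dot\mu\,\Pi,\qquad \dot\Pi u=-R\dot Pu\quad(u\in E).
\end{equation}
By elliptic regularity, the derivative of $\Pi u$ exists in $C^\infty$. The isomorphism class of the $G$-module $E(g)$ is constant on $U$. We fix a block $F$ with $E(g)\subset L^2_F(M)$, and a ball $\Omega$ with a section as above.

\subsection{Admissible perturbations}

We call an operator \emph{admissible} if it has the form
\[
V=w'+Q'(x)-(\partial_j+A_j)b^{jk}A'_k-A'_jb^{jk}(\partial_k+A_k),
\]
where $w'$ is a smooth invariant function on $M$, $Q'\in C_c^\infty(\Omega,\fq)$ and $A'_j\in C_c^\infty(\Omega,\fa)$.

\begin{lem}\label{lem:adm}
For every admissible $V$ there are a smooth path of invariant metrics through $g$ and a smooth invariant function $\varphi$ such that
\[
\dot P=V-\varphi(P-\mu)-(P-\mu)\varphi.
\]
\end{lem}

\begin{proof}
Vary $Q$ and $A_j$ in \eqref{eq:P} in the directions $Q'$ and $A_j'$. This gives $V-w'+\dot w$, with an invariant function $\dot w$. For the conformal path $e^{2t\varphi}g$ one has
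\[
P_t=e^{-t\varphi}\big(P+\psi_t^{-1}\Delta_g\psi_t\big)e^{-t\varphi},\qquad\psi_t=e^{(n-2)t\varphi/2},
\]
where $\psi_t^{-1}\Delta_g\psi_t$ is a multiplication operator. Its derivative at $t=0$ is
\[
-\varphi(P-\mu)-(P-\mu)\varphi-\Big(2\mu\varphi-\frac{n-2}{2}\Delta_g\varphi\Big).
\]
Since $\mu>0$ and $n\geq2$, the equation $2\mu\varphi-\frac{n-2}2\Delta_g\varphi=\dot w-w'$ has a unique smooth solution, which is invariant. Now add the two variations.
\end{proof}

\subsection{Balanced operators}

Let $u,v\in E(g)$ have norm one. For a differential operator $D$ on $C^\infty(\Omega,F)$, put
\[
\bal{D}(x)=\ip{u(x),Du(x)}-\ip{v(x),Dv(x)},
\]
where the scalar product of $F$ is extended complex bilinearly. For $B\in\B$, we call $B\partial^\alpha$ \emph{balanced} if $\bal{B\partial^\alpha}=0$ on $\Omega$ for all $g\in U$ and all such $u,v$. The operator $B\partial^\alpha$ does not depend on $g$, so this identity can be differentiated with respect to the metric.

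\begin{lem}\label{lem:diff}
\textup{(a)} The identity operator is balanced.

\textup{(b)} Suppose that $B\partial^\beta$ is balanced for all $\beta\leq\alpha$. Then, for every $g\in U$, all unit vectors $u,v\in E(g)$ and every complex linear combination $V$ of admissible operators,
\begin{equation}\label{eq:diff}
\ip{u,B\partial^\alpha RVu}+\ip{RVu,B\partial^\alpha u}=\ip{v,B\partial^\alpha RVv}+\ip{RVv,B\partial^\alpha v}
\end{equation}
at every point of $\Omega$.
\end{lem}

\begin{proof}
By \eqref{eq:pert} and Lemma \ref{lem:adm}, $\Pi V\Pi$ is a multiple of $\Pi$ for every admissible $V$. Taking $V=w'\in C_c^\infty(\Omega)$ gives $\int w'(|u|^2-|v|^2)\,dx=0$, which proves (a).

For (b) we may assume that $V$ is admissible. Take the path of Lemma \ref{lem:adm}. Multiplication by $\varphi$ is admissible too, so $\Pi\varphi\Pi=c\,\Pi$ for some $c\in\R$. The unit vector $\Pi_tu/\|\Pi_tu\|$ therefore has derivative
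\[
\dot u=-R\dot Pu=-RVu+(\varphi-c)u
\]
at $t=0$, and likewise for $v$. Differentiate the identity $\bal{B\partial^\alpha}=0$ along the path. By Leibniz' rule, the terms containing $\varphi-c$ form a combination of the functions $\bal{B\partial^\beta}$ with $\beta\leq\alpha$, and so vanish. The remaining terms give \eqref{eq:diff}.
\end{proof}

\subsection{Oscillating perturbations}

The resolvent in \eqref{eq:diff} is not local, but it becomes local on rapidly oscillating functions. For $\xi\in\R^d\setminus\{0\}$ we write $|\xi|^2_x=b^{jk}(x)\xi_j\xi_k$.

\begin{lem}\label{lem:wkb}
There are differential operators $D_l$ of weight at most $l$, depending on $g$ and $\xi$, such that for every $f\in C_c^\infty(\Omega,F\otimes\C)$
\[
R\big(e^{i\tau\xi\cdot x}f\big)\sim e^{i\tau\xi\cdot x}\sum_{l\geq0}\tau^{-2-l}D_lf\qquad\text{as }\tau\to\infty.
\]
The expansion holds locally uniformly on $\Omega$ and may be differentiated in $x$. The terms of order $l$ in $D_l$ are
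\[
\sum_{|\gamma|=l}\frac1{\gamma!}\,\partial_\xi^\gamma\big(|\xi|_x^{-2}\big)\,(-i\partial)^\gamma .
\]
\end{lem}

\begin{proof}
By \eqref{eq:P},
\[
e^{-i\tau\xi\cdot x}(P-\mu)e^{i\tau\xi\cdot x}=\tau^2|\xi|_x^2+\tau L_1+L_2,
\]
where $L_l$ has weight at most $l$. With $p=-i\partial$, the leading parts of $L_1$ and $L_2$ are $2b^{jk}\xi_jp_k$ and $|p|_x^2$. Put $D_{-1}=0$, $D_0=|\xi|_x^{-2}$ and
\[
D_l=-|\xi|_x^{-2}(L_1D_{l-1}+L_2D_{l-2}).
\]
Then $D_l$ has weight at most $l$. Its leading part obeys the same recursion as the Taylor terms of $p\mapsto|\xi+p|_x^{-2}$ at $p=0$, which gives the stated formula.

Let $f_K$ be the sum of the first $K$ terms of the expansion, including the exponential. It has compact support in $\Omega$, and $(P-\mu)f_K-e^{i\tau\xi\cdot x}f$ is $O(\tau^{m-K})$ in $H^m(M)$ for each $m$. Apply $R$, which is bounded on $H^m(M)$. We have $R(P-\mu)f_K=f_K-\Pi f_K$, and $\Pi f_K=O(\tau^{-\infty})$ by integration by parts. Since $K$ and $m$ are arbitrary, the lemma follows.
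\end{proof}

\section{Generic eigenspaces in positive cohomogeneity}

\subsection{The jets of a stable eigenspace}

We need two facts about a real homogeneous polynomial $k$ of degree $r$ on $\R^d$. For every polynomial $a$ there is a polynomial $a_1$ with
\begin{equation}\label{eq:pole}
k(\partial_\xi)\frac{a(\xi)}{|\xi|^2}=\frac{(-2)^r\,r!\,k(\xi)a(\xi)+|\xi|^2a_1(\xi)}{|\xi|^{2r+2}},
\end{equation}
because the pole of highest order arises only when every derivative raises the power of the denominator. If $k$ is harmonic, Hobson's formula gives the exact identity
\begin{equation}\label{eq:hobson}
k(\partial_\xi)|\xi|^{-2}=(-2)^r\,r!\,k(\xi)\,|\xi|^{-2r-2}.
\end{equation}
(It suffices to check this on the polynomials $(\zeta\cdot\xi)^r$ with $\zeta\in\C^d$, $\zeta\cdot\zeta=0$.)

\begin{prop}\label{prop:jets}
If $d\geq2$, then $B\partial^\alpha$ is balanced for all $B\in\B$ and all $\alpha$.
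\end{prop}

\begin{proof}
For $0\leq r\leq m$ consider the following statement:
\[
\mathrm S(m,r):\qquad B\partial^\alpha\text{ is balanced whenever }|\alpha|=r\text{ and }B\in\B_{m-r}.
\]
We prove it by induction on $(m,r)$ in the lexicographic order. Lemma \ref{lem:diff}(a) is $\mathrm S(0,0)$. Let $m\geq1$, assume all earlier statements, and put $j=m-r$.

Fix $g\in U$, unit vectors $u,v\in E(g)$ and $x_0\in\Omega$. The statements are invariant under linear changes of coordinates, so we may assume that $b^{jk}(x_0)=\delta^{jk}$. For $B\in\B_j$ define
\[
k_B(z)=\sum_{|\gamma|=r}\bal{B\partial^\gamma}(x_0)\,\frac{z^\gamma}{\gamma!}.
\]
We have to show that $k_B=0$. For $B\in\B_{j-1}$ this is $\mathrm S(m-1,r)$.

Suppose that $D$ has weight at most $m$ and order at most $r$, and that its terms of order $r$ at $x_0$ are $B\,h(\partial)$, with $B\in\B_j$ and a homogeneous polynomial $h$. The terms of lower order are covered by $\mathrm S(m,r')$ with $r'<r$. Hence
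\begin{equation}\label{eq:top}
\bal{D}(x_0)=h(\partial)k_B.
\end{equation}
In particular, if $h(z)=\sum_{|\gamma|=r}\partial_\xi^\gamma\phi(\xi)\,z^\gamma/\gamma!$ for a function $\phi$, the right-hand side is $k_B(\partial_\xi)\phi(\xi)$.

Each $k_B$ is harmonic. This is trivial for $r\leq1$. For $r\geq2$ it follows from \eqref{eq:top} applied to $D=B\partial^\beta(P-\mu)$ with $|\beta|=r-2$, since $\bal D=0$.

Let $\chi\in C_c^\infty(\Omega)$ be equal to $1$ near $x_0$, let $\xi\neq0$, and put $e_\tau=\chi e^{i\tau\xi\cdot x}$. We distinguish three cases.

\smallskip
\emph{Case $j\geq2$.} By \eqref{eq:words} it suffices to treat a product $BB'$ with $B\in\B_{j-2}$ and $B'\in\fq$. Let $\alpha=(r+1,0,\dots,0)$. Since $(j-2)+|\alpha|=m-1$, the operators $B\partial^\beta$ with $\beta\leq\alpha$ are balanced. We may therefore use \eqref{eq:diff} with $V=e_\tau B'$. Insert the expansion of Lemma \ref{lem:wkb}, divide by $e^{i\tau\xi\cdot x_0}$, and compare the coefficients of $\tau^{-1}$ at $x_0$.

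The second term on each side of \eqref{eq:diff} is $O(\tau^{-2})$ and does not contribute. The first terms give $\bal{BDB'}(x_0)=0$, where $D$ is the coefficient of $\tau^{-1}$ in
\[
(\partial+i\tau\xi)^\alpha\sum_{l\geq0}\tau^{-2-l}D_l .
\]
This operator has weight at most $r$. By Leibniz' rule, its terms of order $r$ at $x_0$ are
\[
i^{r+1}\sum_{|\gamma|=r}\frac1{\gamma!}\,\partial^\gamma_\xi\big(\xi^\alpha|\xi|^{-2}\big)(-i\partial)^\gamma .
\]
As $BDB'$ has weight at most $m$, formula \eqref{eq:top} yields
\[
k_{BB'}(\partial_\xi)\big(\xi_1^{r+1}|\xi|^{-2}\big)=0\qquad\text{for all }\xi\neq0.
\]
By \eqref{eq:pole}, $|\xi|^2$ divides $\xi_1^{r+1}k_{BB'}(\xi)$. Since $d\geq2$, it divides $k_{BB'}$. A harmonic polynomial divisible by $|\xi|^2$ is zero.

\smallskip
\emph{Case $j=1$.} It suffices to treat $X\in\fa$. If $r=0$, then $k_X=0$ because $X$ is antisymmetric. Let $r\geq1$. Choose $Y\in\R^d$ with $Y\cdot\xi=0$, and let $V$ be given by $w'=0$, $Q'=0$ and $b^{jk}A_k'=e_\tau Y^jX$. Then $Vu=e^{i\tau\xi\cdot x}Lu$ with $L$ independent of $\tau$, and near $x_0$
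\[
L=-2X\,Y\cdot\partial-Y^j(A_jX+XA_j).
\]
This operator has weight at most $2$. Use \eqref{eq:diff} with $B=\Id$ and $\alpha=0$. The coefficient of $\tau^{-1-r}$ gives $\bal{D_{r-1}L}(x_0)=0$. The operator $D_{r-1}L$ has weight at most $r+1=m$ and order at most $r$, so \eqref{eq:top} gives
\[
(Y\cdot\nabla k_X)(\partial_\xi)|\xi|^{-2}=0 .
\]
The polynomial $Y\cdot\nabla k_X$ is harmonic. By \eqref{eq:hobson}, $Y\cdot\nabla k_X(\xi)=0$ whenever $Y\cdot\xi=0$. Hence $k_X$ is constant on the unit sphere, which is connected. Since $k_X(0)=0$, the mean value property gives $k_X=0$.

\smallskip
\emph{Case $j=0$.} Use \eqref{eq:diff} with $B=\Id$, $\alpha=0$ and $V=e_\tau$. The coefficient of $\tau^{-2-r}$ gives $\bal{D_r}(x_0)=0$. By \eqref{eq:top}, $k_\Id(\partial_\xi)|\xi|^{-2}=0$, and \eqref{eq:hobson} gives $k_\Id=0$.
\end{proof}

\subsection{Irreducibility under the hidden symmetries}

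We now use Aronszajn's theorem \cite{aronszajn}: on a connected smooth Riemannian manifold, a solution of $(\Delta+\mu)f=0$ that vanishes to infinite order at one point vanishes identically.

\begin{thm}[\bf Generic eigenspaces]\label{thm:hidden}
Let $d\geq2$. If an eigenvalue is stable at $g$ and its eigenspace $E$ lies in $L^2_F(M)$, then $E$ is irreducible under $\Cc_F$. For a generic invariant metric this applies to every eigenspace.
\end{thm}

\begin{proof}
By Lemma \ref{lem:hidden}, $E$ is a $\Cc_F$-module. We may assume that the eigenvalue is positive. Given unit vectors $u,v\in E$, we shall find $T'\in\Cc_F$ with $T'u=v$.

Differentiating the identities of Proposition \ref{prop:jets} in $x$, we obtain by induction on $|\beta|$
\[
\ip{\partial^\beta u,B\partial^\alpha u}=\ip{\partial^\beta v,B\partial^\alpha v}\qquad\text{for all }\alpha,\beta\text{ and }B\in\B.
\]
Fix $x_0\in\Omega$. Since $\B$ is closed under transposition, the families of vectors $B\partial^\alpha u(x_0)$ and $B\partial^\alpha v(x_0)$ have the same Gram matrix. So $B\partial^\alpha u(x_0)\mapsto B\partial^\alpha v(x_0)$ defines a linear isometry between their spans. Extend it by zero on the orthogonal complement. We obtain $T\in\End(F)$ that commutes with $\B$, such that $Tu-v$ vanishes to infinite order at $x_0$.

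The operator $T$ commutes with $\fa$, hence with $W_0$. Therefore $T\tilde u-\tilde v$ defines a smooth function $f$ on the covering space $\widehat M=G/H\times_{W_0}N_0$ of $M^\circ$. Formula \eqref{eq:P} holds on a dense open subset of $\widehat M$ and shows that $(\Delta_g+\mu)f=0$. The function $f$ vanishes to infinite order along a $G$-orbit. This orbit meets every component of $\widehat M$, because $\widehat M/G=N_0/W_0$ is connected. By Aronszajn's theorem, $T\tilde u=\tilde v$ on $N_0$.

Let $S\subset F$ be the span of the vectors $B\tilde u(y)$ with $B\in\B$ and $y\in N_0$. For $\gamma\in\Gamma$ we have $\gamma B\gamma^{-1}\in\B$ and $\gamma\tilde u(y)=\tilde u(\gamma y)$. Thus $S$ is invariant under $\A$, and
\[
T\gamma B\tilde u(y)=\gamma B\gamma^{-1}\,T\tilde u(\gamma y)=\gamma B\tilde v(y)=\gamma TB\tilde u(y).
\]
Let $T'$ be equal to $T$ on $S$ and to zero on $S^\perp$. Then $T'\in\Cc_F$ and $T'u=v$. The last assertion follows from Lemma \ref{lem:stable}.
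\end{proof}

\begin{thm}[\bf Criterion for generic irreducibility]\label{thm:criterion}
Let $d\geq2$. If condition \textup{(I)} holds, then a generic invariant metric has only $G$-irreducible eigenspaces. Otherwise every invariant metric has a $G$-reducible eigenspace.
\end{thm}

\begin{proof}
A measurable section of $N_0$ over $M_\reg/G$ identifies the $\Cc_F$-module $L^2_F(M)$ with $L^2(M_\reg/G)\otimes F$. So the irreducible $\Cc_F$-modules occurring in $L^2_F(M)$ are exactly those occurring in $F$.

Suppose that (I) holds. The eigenspaces of the operator in (I) are $\Cc_F$-invariant and $G$-irreducible, and their sum is $F$. Hence every irreducible $\Cc_F$-module occurring in $F$ is $G$-irreducible, and Theorem \ref{thm:hidden} applies.

Suppose that (I) fails for $F$. Write $F$ as an orthogonal sum of irreducible $\Cc_F$-modules. By the double commutant theorem, the projections onto the summands lie in $\A_F$. So does a linear combination of them with distinct coefficients. Hence one of the summands is $G$-reducible. By Lemma \ref{lem:hidden}, for every invariant metric this module occurs in some eigenspace.
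\end{proof}

\subsection{Connected groups}

For connected groups and trivial $H$, no derivatives in $x$ are needed. This allows us to include $d=1$.

\begin{thm}\label{thm:connected}
Let $G$ be connected, $H$ trivial and $d\geq1$. Then the eigenspace of every stable eigenvalue is irreducible under $G$.
\end{thm}

\begin{proof}
Here $\fa=\g$ is the Lie algebra of $G$, $\fq$ is spanned by the operators $XX'+X'X$, and $\B$ is the enveloping algebra of $\g$. Suppose that $B\in\B$ is balanced, and let $B'\in\fq$. Use \eqref{eq:diff} with $\alpha=0$ and $V=\chi e^{i\tau\xi\cdot x}B'$, where $\chi\in C_c^\infty(\Omega)$. The coefficient of $\tau^{-2}$ shows that $BB'+B'B$ is balanced.

It follows by induction on the degree that every $B\in\B$ is balanced. Indeed, modulo terms of lower degree, $B$ is a combination of symmetrized products of $m$ elements of $\g$. For odd $m$ these are antisymmetric, and so trivially balanced. For even $m$ they agree, modulo lower degree, with multiples of iterated anticommutators of elements of $\fq$.

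Since $G$ is connected, $\B$ acts on $F$ as the span of the right translations, which is $\End_G(F)$. By unique continuation there is $x\in\Omega$ at which the $G$-equivariant evaluation map $\mathrm{ev}:E\to F$ is nonzero. Since $\Id$ is balanced, $\mathrm{ev}$ is a nonzero multiple of an isometric embedding. Let $E'\subset E$ be a nonzero submodule, and let $B\in\End_G(F)$ be the orthogonal projection onto $\mathrm{ev}(E')^\perp$. Then $\ip{u(x),Bu(x)}=0$ for $u\in E'$. As $B$ is balanced, the same holds for all $v\in E$. Thus $\mathrm{ev}(E)=\mathrm{ev}(E')$, and $E=E'$.
\end{proof}

\section{Left-invariant metrics}\label{sec:left}

\subsection{Characteristic polynomials}

Let $G$ be compact and connected. In this section $(\pi,V)$ denotes an irreducible \emph{complex} unitary representation. For $Q=\sum q^{ab}X_aX_b\in S^2\g$ put
\[
D_V(Q)=-\sum q^{ab}\pi(X_a)\pi(X_b),\qquad p_V(e,Q)=\det\big(e-D_V(Q)\big).
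\]
The operator $D_V(Q)$ is Hermitian, and $p_{V^*}=p_V$. Left-invariant metrics correspond to positive definite $Q$. By the Peter--Weyl theorem, the complexified eigenspace of $-\Delta$ for the eigenvalue $e$ is $\bigoplus_VV^*\otimes\ker(e-D_V(Q))$. Hence, as observed in \cite{schueth}, all real eigenspaces are irreducible if the following hold.
\begin{itemize}
\item[(i)] The eigenvalues of $D_V(Q)$ are simple if $V$ is of real or complex type, and exactly double if $V$ is of quaternionic type.
\item[(ii)] The operators $D_V(Q)$ and $D_{V'}(Q)$ have no common eigenvalue unless $V'\simeq V$ or $V'\simeq V^*$.
\end{itemize}
For quaternionic $V$, the multiplicities are always even.

Fix an invariant scalar product on $\g$, a maximal abelian subalgebra $\ft$ and a system of positive roots. We regard weights as real linear forms on $\ft$. If $Q\in S^2\ft$, then $D_V(Q)$ acts on the weight space of $\nu$ by $\ell_\nu(Q)=Q(\nu,\nu)$. Note that $\ell_\nu=\ell_{\nu'}$ only if $\nu'=\pm\nu$.

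All factors of $p_V$ are taken over $\C$ and monic in $e$. For an irreducible factor $f$, let $S_f$ be the set of $\nu$ such that $e-\ell_\nu$ divides the restriction of $f$ to $\C\times S^2\ft$. Each element of $S_f$ is a weight of $V$ or $V^*$, and $S_f=-S_f$. The connected group $G$ preserves $p_V$ and therefore each of its irreducible factors. So $S_f$ is invariant under the Weyl group.

For a positive root $\alpha$, let $\fl_\alpha$ be the sum of $\ft$ and the real root plane of $\alpha$. An irreducible $\fl_\alpha$-submodule $\Sigma$ of $V$ is called an \emph{$\alpha$-string}. Its weights are simple and form a progression with difference $\alpha$. The restriction of $p_V$ to $\C\times S^2\fl_\alpha$ is the product of the characteristic polynomials $p_\Sigma$ of the strings in a decomposition of $V$.

\begin{lem}\label{lem:string}
If the weights of $\Sigma$ do not lie on the line $\R\alpha$, then $p_\Sigma$ is irreducible.
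\end{lem}

\begin{proof}
Write the weights as $\nu_k=\nu_0+k\alpha$. The forms $\ell_{\nu_k}$ are distinct. It suffices to show that, for any two adjacent weights, the corresponding linear factors come from the same irreducible factor of $p_\Sigma$. We may label these weights $\nu_0$ and $\nu_1$.

Since $\nu_0$ and $\alpha$ are linearly independent, there are $Q_0,Q_1\in S^2\ft$ with $\ell_{\nu_k}(Q_0)=k(k-1)$ and $\ell_{\nu_k}(Q_1)=k$. There is also $Z\in\ft$ with $\alpha(Z)=0$ and $\nu_0(Z)\neq0$. Let $Y\neq0$ lie in the root plane. On $\Sigma$, the operator $D_V(ZY)$ is a nonzero multiple of $\pi(Y)$. In the weight basis it is tridiagonal, with zero diagonal and nonzero adjacent entries. Near $(e,t,s)=0$ we therefore have
\[
p_\Sigma(e,Q_0+tQ_1+sZY)=c_1\big(e(e-t)-c_2s^2\big)+\text{terms of degree at least }3,
\]
with $c_1,c_2\neq0$. If $e-\ell_{\nu_0}$ and $e-\ell_{\nu_1}$ came from different factors, both factors would vanish at the origin. The quadratic part would then be a product of two linear forms. This is impossible, since it has rank three.
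\end{proof}

\subsection{The highest weight}

Write the Casimir element as $C=C_\ft+\sum_{\alpha>0}C_\alpha\in S^2\g$, where $C_\ft$ and $C_\alpha$ are the sums of squares of orthonormal bases of $\ft$ and of the root planes. Put
\[
c(\nu)=|\nu|^2+\sum_{\alpha>0}\ip{\nu,\alpha}.
\]
We recall the following facts, see \cite[\S\S13.4, 22.3]{humphreys}. If $\lambda$ is the highest weight of $V$, then $D_V(C)=c(\lambda)$, and $V^*$ has the same Casimir eigenvalue. Every weight $\nu\neq\lambda$ of $V$ satisfies $c(\nu)<c(\lambda)$. On the vector of weight $\nu$ in an $\alpha$-string with top weight $\nu^+$, the operator $D_V(C_\alpha)$ acts by
\begin{equation}\label{eq:Calpha}
|\nu^+|^2+\ip{\nu^+,\alpha}-|\nu|^2 .
\end{equation}
We call $V$ \emph{exceptional} if $\pi(\g)$ is zero or isomorphic to $\su$.

\begin{prop}\label{prop:highest}
Suppose that $V$ is not exceptional. Let $f$ be an irreducible factor of $p_V$, and let $\nu$ be a dominant element of maximal norm in $S_f$. Then $\nu$ is the highest weight of $V$ or of $V^*$. In particular, $\lambda\in S_f$.
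\end{prop}

\begin{proof}
First, $\nu\neq0$. Otherwise, the sum of the roots of $f(\cdot,Q)$ would be an invariant linear form in $Q$ that vanishes on $S^2\ft$. It would vanish on every square $X^2$, $X\in\g$, and thus identically. Taking $Q=C$ would give $c(\lambda)=0$, and $V$ would be trivial.

Choose $Q_0\in S^2\ft$ at which the distinct forms $\ell_{\nu'}$, for $\nu'$ a weight of $V$, take distinct values. Let $m\geq1$ be the multiplicity of the root $\ell_\nu(Q_0)$ of $f(\cdot,Q_0)$. For $Q$ near $Q_0$, the mean of the $m$ roots of $f(\cdot,Q)$ close to $\ell_\nu(Q_0)$ is an analytic function of $Q$, by the residue theorem. Let $\sigma$ be its differential at $Q_0$. This is a linear form on $S^2\g$ with $\sigma(C)=c(\lambda)$ and $\sigma(C_\ft)=|\nu|^2$. Hence
\begin{equation}\label{eq:freud}
c(\lambda)=|\nu|^2+\sum_{\alpha>0}\sigma(C_\alpha).
\end{equation}
The operators $D_V(Q_0)$ and $D_V(C_\alpha)$ commute, so the eigenvalues of $D_V(Q_0+tC_\alpha)$ are affine in $t$. Strings through $-\nu$ in $V$ correspond to strings through $\nu$ in $V^*$. Consequently, $\sigma(C_\alpha)$ is the mean of $m$ numbers of the form \eqref{eq:Calpha}, each belonging to an $\alpha$-string through $\nu$ in $V$ or $V^*$.

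Suppose that $\alpha$ is not proportional to $\nu$. By Lemma \ref{lem:string}, the polynomial $p_\Sigma$ of each string through $\nu$ is irreducible. The $m$ roots therefore come from strings for which $p_\Sigma$ divides the restriction of $f$, and all weights of these strings lie in $S_f$. Since $\ip{\nu,\alpha}\geq0$ and $|\nu|$ is maximal, $\nu^+=\nu$. Thus $\sigma(C_\alpha)=\ip{\nu,\alpha}$.

If no root is proportional to $\nu$, then \eqref{eq:freud} gives $c(\lambda)=c(\nu)$, and we are done. Otherwise exactly one positive root $\alpha_0$ is proportional to $\nu$, and it is dominant. By \eqref{eq:freud}, $c(\lambda)$ is then a mean of numbers
\[
|\nu^+|^2+\ip{\nu^+,\alpha_0}+\sum_{\alpha>0,\ \alpha\neq\alpha_0}\ip{\nu,\alpha}
=c(\nu^+)-k\sum_{\alpha>0,\ \alpha\neq\alpha_0}\ip{\alpha_0,\alpha},
\]
where $\nu^+=\nu+k\alpha_0$, with $k\geq0$, is a weight of $V$ or $V^*$. Each of these numbers is at most $c(\lambda)$, so each equals $c(\lambda)$. Hence $\nu^+$ is the highest weight of $V$ or $V^*$, and either $k=0$ or $\alpha_0$ is orthogonal to all other positive roots. In the second case, $\alpha_0$ is the root of an ideal $\su$ of $\g$ and the highest weight is a multiple of $\alpha_0$, so that $V$ is exceptional. Therefore $k=0$.

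The last assertion follows from the invariance of $S_f$ under the Weyl group and under $-1$.
\end{proof}

\begin{thm}[\bf Left-invariant metrics]\label{thm:left}
Conditions \textup{(i)} and \textup{(ii)} hold for all $Q$ outside a countable union of proper real algebraic subsets of $S^2\g$.
\end{thm}

\begin{proof}
There are countably many representations. The number of distinct roots of $p_V(\cdot,Q)$ is maximal outside a proper algebraic subset, and a common root of two polynomials is detected by their resultant. So it suffices to verify (i) at one $Q$ for each $V$, and to show that the polynomials in (ii) are coprime.

\smallskip
\emph{Condition \textup{(i)} for non-exceptional $V$.} By Proposition \ref{prop:highest}, the restriction to $S^2\ft$ of each irreducible factor of $p_V$ is divisible by $e-\ell_\lambda$.

If $V$ is of complex type, then $-\lambda$ is not a weight of $V$. Otherwise it would be conjugate to $\lambda$, having the same norm, and $V$ would be self-dual. Hence $e-\ell_\lambda$ occurs once, and $p_V$ is irreducible. Its discriminant is therefore not identically zero.

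If $V$ is self-dual, $e-\ell_\lambda$ occurs twice. So $p_V$ is either square-free or the square of an irreducible polynomial. For quaternionic $V$ the first alternative is impossible, and the second gives (i).

For $V$ of real type we exclude the second alternative. Take a principal subalgebra $\su\subset\g$, with standard basis $X_1,X_2,X_3$, where $X_3\in\ft$ takes the same positive value on all simple roots. The largest weight of $X_3$ is attained only at $\lambda$. So the largest spin $j$ of $\su$ in $V$ occurs once. Its isotypic component inherits the real structure of $V$, and thus $j$ is an integer. For
\[
Q=X_1^2+X_2^2+X_3^2+\varepsilon X_3^2
\]
with small $\varepsilon>0$, the vector of weight zero in this component has a simple eigenvalue. Hence $p_V$ is not a square.

\smallskip
\emph{Condition \textup{(i)} for exceptional $V$.} This is known \cite{schueth}, and we recall the argument. The representation has a spin $j$. If $j\notin\Z$, it is quaternionic, and $D_V(X_3^2)$ has exactly double eigenvalues. If $j\in\Z$, take $Q=aX_3^2+X_1^2-X_2^2$. On the even weights and on the odd weights, $D_V(Q)$ is tridiagonal with nonzero adjacent entries, and so has simple spectrum on each. For large $a$ the two spectra are disjoint, since they stay within bounded distance of the numbers $am^2$ with $m$ even and $m$ odd, respectively.

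\smallskip
\emph{Condition \textup{(ii)}.} Let $f$ be a common irreducible factor of $p_V$ and $p_{V'}$. If neither representation is exceptional, apply Proposition \ref{prop:highest} to both, with the same $\nu$. This gives $V'\simeq V$ or $V'\simeq V^*$. If $V$ is exceptional, write $\g=\ker\pi\oplus\mathfrak s$ with $\mathfrak s=0$ or $\mathfrak s\simeq\su$. The Casimir elements of the two ideals act on $V$ and $V'$ by scalars. These scalars agree, because of the common factor. Hence $V'$ is trivial on $\ker\pi$ and has the same spin as $V$.
\end{proof}

We can now complete the proof of Result \ref{res:1}.

\begin{thm}[\bf Generic irreducibility]\label{thm:main}
Let $H$ be trivial, and suppose that $G$ is connected or $d\geq2$. Then a generic invariant metric has only $G$-irreducible eigenspaces.
\end{thm}

\begin{proof}
If $d\geq2$, then $\Gamma=G$ and $\A_F=\End_G(F)$. So (I) holds, and Theorem \ref{thm:criterion} applies. If $G$ is connected and $d\geq1$, use Lemma \ref{lem:stable} and Theorem \ref{thm:connected}. If $d=0$, then $M=G$, and Theorem \ref{thm:left} applies.
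\end{proof}

\begin{rem}
The exceptional metrics are also rare in the sense of measure. Along a real-analytic path of invariant metrics, the eigenvalues and eigenprojections form analytic branches \cite{kato}, and the class of the $G$-module on each branch is constant. Two distinct branches meet in a discrete set. So if one metric on the path has only irreducible eigenspaces, the same holds for all but countably many metrics on it.
\end{rem}

\section{Applications}\label{sec:app}

\subsection{Equidistribution of entire eigenspaces}

Let $G$ be connected and act effectively, with $d\geq1$. For an irreducible complex $G$-module $V\subset L^2(M,\C)$ and a unit vector $u\in V$, the function
\[
\Theta_V(x)=\int_G|u(a\cdot x)|^2\,da
\]
does not depend on $u$. We regard it as a function on $M/G$. Let $d\widetilde M$ be the image of the Riemannian measure on $M/G$, let $\vol$ denote the volume of an orbit, and let $\mathfrak m$ be the probability measure proportional to $d\widetilde M/\vol$.

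K\"uster and Ramacher \cite[Section 5.2]{KR} prove the following. Suppose that the reduced geodesic flow at momentum zero is ergodic. Decompose an isotypic component of $L^2(M,\C)$ into orthogonal irreducible modules $V_i$, each contained in an eigenspace, and order them by eigenvalue. Then $\Theta_{V_i}\,d\widetilde M\to\mathfrak m$ weakly along a subsequence of density one. Theorem \ref{thm:main} removes the dependence on the decomposition.

\begin{cor}
Suppose in addition that $H$ is trivial. For a generic invariant metric, the $G$-average of $|u|^2$ is the same function $\Theta_E$ for all normalized complex eigenfunctions $u$ belonging to an eigenspace $E$.

If, moreover, the reduced geodesic flow is ergodic, let $E_1,E_2,\dots$ be the eigenspaces of a given real irreducible class, ordered by eigenvalue. Then $\Theta_{E_i}\,d\widetilde M\to\mathfrak m$ weakly along a subsequence of density one.
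\end{cor}

\begin{proof}
For fixed $x$, the average is an invariant quadratic form on the irreducible real module $E$, and so is a multiple of $\|u\|^2$. For complex $u$, add the contributions of the real and imaginary parts. Let $V$ be an irreducible constituent of $E_1\otimes\C$. The isotypic component of $V$ lies in the sum of the spaces $E_i\otimes\C$, and each of them contains the same number of copies of $V$, namely one or two. Now apply the theorem quoted above.
\end{proof}

For a free action, the reduced flow is the geodesic flow of $M/G$. It is ergodic when $M/G$ has negative curvature, which is an open condition. So both conclusions hold for a generic metric with this property.

\subsection{Nontrivial isotropy groups}

\begin{example}
If some invariant metric on $G/H$ has only irreducible eigenspaces, then (I) holds, since its Laplacian lies in $\fq$. Generic irreducibility therefore holds for every action with $d\geq2$ and principal orbit $G/H$. This applies, for instance, to all actions of $\SO(k+1)$ with $d\geq2$ whose principal orbits are spheres $\SO(k+1)/\SO(k)$, whatever their singular orbits.
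\end{example}

\begin{example}\label{ex:ico}
Let $G=\SO(3)$, and let $H$ be the icosahedral group. Then $W$ is trivial, $\fa=0$, and $\fq$ is spanned by the Casimir operator. The spherical harmonics of degree $30$ contain two independent $H$-invariants. So the corresponding block $F$ is reducible, while $\A_F=\R\,\Id$. By Theorem \ref{thm:criterion}, for any action with $d\geq2$ and this principal isotropy group, every invariant metric has a reducible eigenspace.
\end{example}

\subsection{A free action of cohomogeneity one}

The last example shows that a disconnected group cannot be allowed in Theorem \ref{thm:main} when $d=1$.

\begin{example}\label{ex:one}
Let $\omega=e^{2\pi i/3}$, $T=\C/\Z[\omega]$ and $M=T\times\R/\Z$. The translations of $T$ and the map $\gamma(\theta,s)=(\omega\theta,s+1/9)$ generate a free action of $G=T\rtimes\Z/9\Z$.

For an invariant metric, the horizontal lift of $\partial_s$ is $\partial_s+a(s)$, where $a(s)\in\C$ satisfies $a(s+1/9)=\omega a(s)$. The function $a$ has mean zero, and its primitive $b$ of mean zero satisfies the same relation. The change of variables $\theta\mapsto\theta-b(s)$ commutes with $G$ and removes $a$. In the new variables, $\iota(\theta,s)=(-\theta,s)$ is an isometry.

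Take a complex eigenfunction $u$ of $T$-weight $m\neq0$ on which the central element $\gamma^3$ acts by $\omega$. Consider the $G$-module generated by $u$ and $\bar u$. Its vectors on which $\gamma^3$ acts by $\omega$ involve only the weights $m$, $\omega m$ and $\omega^2m$. But $u\circ\iota$ is an eigenfunction with the same eigenvalue and weight $-m$, on which $\gamma^3$ acts by $\omega$. Hence this eigenspace is reducible, for every invariant metric.
\end{example}

\end{document}
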